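\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\scr}[1]{\mathscr{#1}}

\begin{document}

\title{Chord length and the HOMFLY polynomial in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornwell's theorem that links in a lens space have a HOMFLY polynomial. The arcs of a grid diagram are drawn as straight chords in round meridian disks, and the skein induction then terminates by the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The HOMFLY polynomial \cite{FHLMOY,PT} of a link in $S^3$ is computed from a planar diagram by induction: crossing changes lead to an unlink, and every smoothing along the way has fewer crossings. In a general 3-manifold no such induction is at hand. For many rational homology spheres, Kalfagianni and Lin \cite{KL} nevertheless constructed power series invariants obeying the HOMFLY relation, and Kalfagianni asked whether finitely many skein moves reduce every link to suitably chosen ``trivial links'', one in each homotopy class (see \cite[Question 1]{C1}). Cornwell \cite{C1} showed that they do in lens spaces, and so obtained a polynomial there. For the spaces $L(p,1)$, Gabrov\v sek and Mroczkowski \cite{GM} later computed the HOMFLY skein module in another basis, and a braid approach is pursued in \cite{DLP}. For general $L(p,q)$, Cornwell's is the only proof we know of.

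In this article we reprove his theorem using one geometric observation. A link in a lens space is a polygon whose edges are chords in meridian disks of the two Heegaard solid tori. Sliding a chord around its solid torus does not change its length. When it passes through another chord, the smoothing replaces the diagonals of a convex quadrilateral by two opposite sides, whose total length is smaller. So chords can be slid freely, modulo shorter links.

Throughout, $M=L(p,q)$ with $p,q$ coprime and $0\le|q|<p$. Links are oriented and nonempty, $\scr L$ is the set of their isotopy classes, and $L\sqcup U$ is the split union of $L$ with the unknot $U$. We write $\scr{TL}^*$ for the set of Cornwell's trivial links without nullhomotopic components; these are recalled in Definition \ref{defn:trivial}.

\begin{thm}[Cornwell \cite{C1}]
\label{thm:main}
Every function $\scr{TL}^*\to\Z[a^{\pm1},z^{\pm1}]$ has exactly one extension $J_{p,q}:\scr L\to\Z[a^{\pm1},z^{\pm1}]$ such that
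\begin{enumerate}
\item[(i)] $a^{-p}J_{p,q}(L_+)-a^pJ_{p,q}(L_-)=zJ_{p,q}(L_0)$ for every skein triple;
\item[(ii)] $J_{p,q}(U)=a^{-p+1}$;
\item[(iii)] $J_{p,q}(L\sqcup U)=\frac{a^{-p}-a^p}{z}J_{p,q}(L)$ for every link $L$.
\end{enumerate}
\end{thm}

\begin{rem}
The main point is that the trivial links span the skein module. We keep Cornwell's plan of exchanging columns until the grid number drops and then sorting the components. His induction uses the grid number, the number of interleaving pairs of columns in the $p$-fold cover, and an unlinking number. It requires a case analysis showing that the second quantity drops when $p$ crossings are smoothed at once, and a proof that trivial links minimize it. Here the case analysis is replaced by the inequality (\ref{eqn:triangle}). The cover, the unlinking number, the minimizing property and the calculus of grid moves are not needed. (Unlike Cornwell, who has the sequel \cite{C2} in view, we do not keep track of Legendrian types.)

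Chords in parallel disks are a form of the arc presentations of Cromwell \cite{Cr}, and were used for skein arguments in $S^3$ by Morton and Beltrami \cite{MB}. Shortening curves by smoothing an intersection is a classical device; see for example \cite{FHS}.
\end{rem}

\begin{rem}
Cornwell obtains the independence of the trivial links by quoting the main theorem of \cite{KL}. We prove it instead (Lemma \ref{lem:integrate} and Proposition \ref{prop:indep}). The method in this part is that of Kalfagianni and Lin; it is brief here because $\pi_1(M)$ is finite and because of our choice of variables. The only result we quote is a general position statement valid in every 3-manifold, Proposition \ref{prop:generic}.
\end{rem}

Section \ref{sec:prelim} recalls singular links and describes grid diagrams by chords. Section \ref{sec:hty} contains the lemmas on homotopies. Theorem \ref{thm:main} is proved in Section \ref{sec:HOMFLY}, and Section \ref{sec:example} works an example.

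\section{Preliminaries}
\label{sec:prelim}

\subsection{Singular links}

Let $P$ be a finite union of oriented circles. A \emph{$k$-singular link} is a map $P\to M$ that is an embedding except for $k$ transverse double points. A 1-singular link $L_\times$ has a positive resolution $L_+$, a negative resolution $L_-$ and an oriented smoothing $L_0$, and these form a \emph{skein triple}. For a 2-singular link $L_{\times\times}$ we use one subscript for each double point. We call $L_\times$ a \emph{kink} if its double point is that of a small planar curl, as in the first Reidemeister move. In that case $L_0=L_-\sqcup U$.

A homotopy between links is \emph{generic} if it is an isotopy apart from finitely many crossing changes. Any homotopy between links can be made generic. The corresponding fact for two parameters is the following; see \cite{Lin}, \cite[Proposition 1.1]{Ka} or \cite[\S\S2.1, 3.2]{KL}.

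\begin{prop}[General position]
\label{prop:generic}
A family of maps $P\to M$, parametrized by a disk and generic along its boundary, can be perturbed rel boundary so that the closure of the set of parameters of non-embeddings is a finite graph of the following kind. Along each edge the maps are isotopic 1-singular links, and crossing the edge is the corresponding crossing change. Each interior vertex either has valence one, and its edge is a kink, or has valence four, and its edges are in cyclic order $L_{\times-},L_{+\times},L_{\times+},L_{-\times}$ for a 2-singular link $L_{\times\times}$.
\end{prop}

\subsection{Grid links in $L(p,q)$}

We use the straightened coordinates of \cite{C1}. Put
\[
\Gamma=\Z(p,0)+\Z(q,1),\qquad \Sigma=\R^2/\Gamma .
\]
Horizontal and vertical lines project to circles of length $p$ in $\Sigma$. Two points lie on the same horizontal circle exactly when their $y$-coordinates agree mod $1$, and on the same vertical circle exactly when their $x$-coordinates agree mod $1$.

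Fill in each of these circles with a round Euclidean disk of circumference $p$. The disks on the horizontal circles are the meridian disks of a solid torus $V^\alpha$, those on the vertical circles are the meridian disks of a solid torus $V^\beta$, and $M=V^\alpha\cup_\Sigma V^\beta$. A horizontal translation of $\Sigma$ extends to $V^\beta$, where it carries disks isometrically to disks. A \emph{chord} is a straight segment joining two distinct boundary points of one of the disks.

\begin{defn}
A \emph{grid link} $D$ of \emph{grid number} $n$ is a link made of $n$ chords in distinct disks of $V^\alpha$, its \emph{rows}, and $n$ chords in distinct disks of $V^\beta$, its \emph{columns}. Its $2n$ vertices are its \emph{markings}. We letter them so that each column runs from an $O$ to an $X$, and each row from an $X$ to an $O$.
\end{defn}

The markings form a toroidal grid diagram, and $D$ is the link associated to that diagram in \cite{C1}. The next lemma is well known \cite[Proposition 4.3]{BGH}.

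\begin{lem}
\label{lem:grid}
Every link in $M$ is isotopic to a grid link.
\end{lem}

\begin{proof}
Push the link off the cores of the solid tori and take a diagram of it on $\Sigma$. Rotate each crossing so that the strand nearer $V^\alpha$ is horizontal and the other is vertical. Approximate the rest of the diagram by short horizontal and vertical segments, so that no two segments of the result lie on the same circle. Push the interior of each segment into the disk bounded by its circle, and straighten it there.
\end{proof}

\begin{defn}
The \emph{length} $\ell(D)$ of a grid link is the sum of the Euclidean lengths of its columns. Its \emph{levels} are the $n$ horizontal circles that contain markings.
\end{defn}

\begin{rem}
\label{rem:finite}
Grid links with given levels have only finitely many lengths. Indeed, each column can be translated horizontally into one fixed disk of $V^\beta$, whose boundary meets the levels in $pn$ points.
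\end{rem}

\section{Homotopy of links}
\label{sec:hty}

\subsection{Sliding a column}

Choose a column $OX$ of a grid link. Translate $O$ and $X$ to the right at unit speed, keep the other markings fixed, and let all chords follow their endpoints. We call this motion a \emph{slide} if the markings stay distinct throughout and the column stops in a disk containing no other column. A slide ends at a grid link with the same levels and the same length.

\begin{lem}
\label{lem:slide}
A slide of $D$ is a generic homotopy. The smoothing at each of its crossing changes is isotopic to a grid link with the levels of $D$ and with length less than $\ell(D)$.
\end{lem}

\begin{proof}
The rows stay in distinct disks. So a double point can occur only at the finitely many times when $OX$ passes through the disk $\Delta$ of another column $O'X'$. At such a time the link meets $\Delta$ in just these two chords, whose four endpoints are distinct. If the chords are disjoint, the link stays embedded. Otherwise they cross at one point $Z$, and since $OX$ moves from one side of $\Delta$ to the other, this is a crossing change.

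The smoothing replaces the two chords by the paths $OZX'$ and $O'ZX$, with their corners rounded. Push these across the triangles they span to the disjoint chords $OX'$ and $O'X$ (Figure \ref{fig:smooth}). Then
\begin{equation}
\label{eqn:triangle}
|OX'|+|O'X|<|OZ|+|ZX'|+|O'Z|+|ZX|=|OX|+|O'X'| .
\end{equation}
Translating one of the new chords slightly to the right gives the required grid link.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05,>=stealth]
\foreach \s in {0,4.6}{
\begin{scope}[xshift=\s cm]
\draw[gray] (0,0) circle (1);
\node at (220:1.3) {$O$};
\node at (40:1.3) {$X$};
\node at (320:1.3) {$O'$};
\node at (140:1.3) {$X'$};
\end{scope}}
\draw[thick,->] (220:1) -- (40:1);
\draw[thick,->] (320:1) -- (140:1);
\node at (0,-0.32) {$Z$};
\draw[->] (1.8,0) -- (2.8,0);
\begin{scope}[xshift=4.6cm]
\draw[dotted] (220:1) -- (40:1) (320:1) -- (140:1);
\draw[thick,->] (220:1) -- (140:1);
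\draw[thick,->] (320:1) -- (40:1);
\end{scope}
\end{tikzpicture}
\caption{Smoothing in the disk $\Delta$ decreases length.}
\label{fig:smooth}
\end{figure}

\begin{lem}
\label{lem:merge}
Suppose a component of $D$ has more than one column. Then a slide takes $D$ to a link isotopic to $U$, $E$ or $E\sqcup U$, where $E$ is a grid link of smaller grid number.
\end{lem}

\begin{proof}
Move a column $OX$ of that component to the right. Each of $O$ and $X$ shares its level with one other marking, which is stationary, so there is a first time at which markings collide. Stop the slide just before this time. By the symmetry between $O$ and $X$, we may assume that $X$ is about to hit the initial point of the next column $O'X'$.

Suppose $O$ does not hit $X'$ at the same time. Then completing the motion is an isotopy that shrinks the row $XO'$ to a point. The two columns become a path $OXX'$ with three distinct vertices, in a disk that meets no other part of the link. Push this path across its triangle to the chord $OX'$. The result is a grid link with one column fewer.

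Suppose $O$ does hit $X'$ at the same time. Then the component is a thin quadrilateral $OXO'X'$. It bounds a disk missing the other components, made of the strip that $OX$ has still to sweep out and the small circular segments cut off by its two rows. So it is a split unknot, and the other components, if there are any, form a grid link of smaller grid number.
\end{proof}

\subsection{Integrating along a homotopy}

The following is the case of finite fundamental group in \cite[\S3.2]{KL}. Permutations of the components are treated as in \cite{Ka1}.

\begin{lem}
\label{lem:integrate}
Let $f$ be an isotopy invariant of 1-singular links with values in a torsion-free abelian group. Suppose that $f$ vanishes on kinks and that
\begin{equation}
\label{eqn:closed}
f(L_{\times+})-f(L_{\times-})=f(L_{+\times})-f(L_{-\times})
\end{equation}
for all 2-singular links. Then there is a link invariant $F$ with $F(L_+)-F(L_-)=f(L_\times)$, and its value may be prescribed on one link in each homotopy class.
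\end{lem}

\begin{proof}
For a generic homotopy $\gamma$, let $I(\gamma)$ be the sum of $\pm f(L_\times)$ over its crossing changes, with the plus sign for those from $L_-$ to $L_+$. We define $F(L)=F(T)+I(\gamma)$, where $\gamma$ runs to $L$ from the chosen link $T$ in its homotopy class. It suffices to show that $I(\gamma)=0$ when $\gamma$ runs from a link to itself.

Repeating $\gamma$ a total of $k$ times multiplies $I(\gamma)$ by $k$. As there is no torsion, we may replace $\gamma$ by an iterate. So we may assume that $\gamma$ returns each component to itself and, after reparametrizing, that it is a loop of maps $P\to M$. The space of these maps is a product of copies of the free loop space $\Lambda M$. At any base point, the evaluation fibration $\Lambda M\to M$ gives an exact sequence
\[
0=\pi_2(M)\longrightarrow\pi_1(\Lambda M)\longrightarrow\pi_1(M)=\Z/p .
\]
Passing to the $p$-th iterate, we may therefore assume that $\gamma$ bounds a disk of maps.

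Apply Proposition \ref{prop:generic} to this disk. Since $f$ is constant along each edge of the graph, $I(\gamma)$ is the sum of the values of $I$ on small loops around the interior vertices. These values are zero: at a vertex of valence one because $f$ vanishes on kinks, and at a vertex of valence four by (\ref{eqn:closed}).
\end{proof}

\section{The HOMFLY polynomial in $L(p,q)$}
\label{sec:HOMFLY}

\subsection{Trivial links}

\begin{defn}
\label{defn:trivial}
For $n\ge1$ and integers $1\le\lambda_1\le\dots\le\lambda_n\le p-1$, let $K(\lambda_1,\dots,\lambda_n)$ be the $n$-component grid link with markings
\[
O_i=(s_i,1-s_i),\qquad X_i=O_i-(\lambda_i,0),\qquad\text{where } s_i=\tfrac{2i-1}{2n}.
\]
These links form the set $\scr{TL}^*$. Put $\scr B=\scr{TL}^*\cup\{U\}$. A \emph{trivial link} is a split union $B\sqcup U^k$ of some $B\in\scr B$ with $k\ge0$ unknots.
\end{defn}

These are the links $K(\mathcal I)$ of \cite[\S4.1]{C1}. There one sets $X_i=O_i+(0,\mu_i)$ and orders the components by the residue $\lambda_i$ of $q\mu_i$ mod $p$, those with $\lambda_i=0$ being small split unknots. The two formulas for $X_i$ agree because $(\lambda_i,\mu_i)\in\Gamma$.

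The first coordinate identifies $\pi_1(M)=\Gamma/p\Z^2$ with $\Z/p$, and the $i$-th component of $K(\lambda_1,\dots,\lambda_n)$ represents $\lambda_i$. Hence each homotopy class of links contains exactly one trivial link $B\sqcup U^k$, and it determines $B$ and $k$.

\begin{lem}
\label{lem:sort}
Suppose every component of $D$ has just one column. Then a sequence of slides takes $D$ to a link isotopic to a member of $\scr{TL}^*$.
\end{lem}

\begin{proof}
The two markings of a component share both a horizontal and a vertical circle. So they can be written as $O_i=(x_i,y_i)$ and $X_i=O_i-(\lambda_i,0)$, with $0\le y_i<1$ and $\lambda_i\in\{1,\dots,p-1\}$. Number the components by increasing $\lambda_i$, breaking ties by decreasing $y_i$. Moving the $i$-th column changes only $x_i$ and never makes markings collide. Thus by slides we can arrange that $0<x_1<\dots<x_n<1$.

Now move all the $O_i$ simultaneously and linearly to $(s_i,1-s_i)$, keeping $X_i=O_i-(\lambda_i,0)$. The inequalities among the $x_i$ persist, so the columns stay in distinct disks. Rows $i<j$ share a disk only when $y_i=y_j$, which by our numbering cannot happen if $\lambda_i=\lambda_j$. If $\lambda_i<\lambda_j$, then $x_j-x_i<1\le\lambda_j-\lambda_i$, so
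\[
x_j-\lambda_j<x_i-\lambda_i<x_i<x_j .
\]
The endpoints of the two rows are then nested in an arc of length $\lambda_j<p$, and the rows are disjoint. The motion is therefore an isotopy, and it ends at $K(\lambda_1,\dots,\lambda_n)$.
\end{proof}

\subsection{The polynomial invariant}

Let $\delta$ and $h$ be indeterminates, and put
\[
A=\Z[\delta,h,(1-h\delta)^{-1}]\subset\Z[\delta][[h]].
\]
Let $S$ be the $A$-module generated by $\scr L$ with the relations
\begin{equation}
\label{eqn:relations}
L_+=(1-h\delta)L_-+hL_0,\qquad L\sqcup U=\delta L .
\end{equation}
We show that $\scr B$ is a basis of $S$.

\begin{prop}
\label{prop:span}
The set $\scr B$ spans $S$.
\end{prop}

\begin{proof}
Let $S'$ be its span, and suppose $S'\ne S$. By Lemma \ref{lem:grid} some grid link lies outside $S'$. Choose one of least grid number. Among the grid links outside $S'$ with the same levels, let $D$ have least length (Remark \ref{rem:finite}).

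By Lemma \ref{lem:slide}, every smoothing met in a slide of $D$ lies in $S'$. So a slide multiplies the class of $D$ in $S/S'$ by a power of the unit $1-h\delta$. The resulting grid link is again outside $S'$, and it has the same levels and length as $D$. Thus no sequence of slides takes $D$ into $S'$. This contradicts Lemma \ref{lem:merge} and the minimality of the grid number if some component of $D$ has more than one column, and it contradicts Lemma \ref{lem:sort} otherwise.
\end{proof}

\begin{prop}
\label{prop:indep}
The set $\scr B$ is linearly independent in $S$.
\end{prop}

\begin{proof}
Fix $B\in\scr B$ and put $F_m=0$ for $m<0$. We construct invariants $F_m:\scr L\to\Z[\delta]$ for $m\ge0$ satisfying
\begin{align}
F_m(L_+)-F_m(L_-)&=F_{m-1}(L_0)-\delta F_{m-1}(L_-),\label{eqn:jump}\\
F_m(L\sqcup U)&=\delta F_m(L).\label{eqn:split}
\end{align}
On trivial links we require that $F_0(B\sqcup U^k)=\delta^k$ for $k\ge0$, and that all other values of all the $F_m$ be zero. Then $\sum_m F_mh^m$ respects (\ref{eqn:relations}). It defines an $A$-linear map $S\to\Z[\delta][[h]]$ equal to $1$ on $B$ and $0$ on the rest of $\scr B$, which proves the proposition.

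Suppose the invariants of index less than $m$ have been constructed, and let $f(L_\times)$ be the right side of (\ref{eqn:jump}). It vanishes on kinks, by (\ref{eqn:split}) for $m-1$. By (\ref{eqn:jump}) for $m-1$,
\[
f(L_{\times+})-f(L_{\times-})=F_{m-2}(L_{00})-\delta F_{m-2}(L_{0-})-\delta F_{m-2}(L_{-0})+\delta^2F_{m-2}(L_{--}).
\]
This is symmetric in the two double points, so (\ref{eqn:closed}) holds. Lemma \ref{lem:integrate} now gives an invariant $F_m$ that satisfies (\ref{eqn:jump}) and has the required values on trivial links. By (\ref{eqn:jump}), and (\ref{eqn:split}) for $m-1$, the difference $F_m(L\sqcup U)-\delta F_m(L)$ is unaffected by crossing changes in $L$. It is zero for trivial $L$, and hence for all $L$. This is (\ref{eqn:split}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Make $\Z[a^{\pm1},z^{\pm1}]$ an $A$-algebra by
\[
h\mapsto a^pz,\qquad \delta\mapsto\frac{a^{-p}-a^p}{z},
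\]
which sends $1-h\delta$ to the unit $a^{2p}$. The relations (\ref{eqn:relations}) become (i) and (iii). So the link invariants satisfying (i) and (iii) are exactly the $A$-linear maps $S\to\Z[a^{\pm1},z^{\pm1}]$. By Propositions \ref{prop:span} and \ref{prop:indep}, exactly one of these has the given values on $\scr{TL}^*$ and the value $a^{-p+1}$ on $U$.
\end{proof}

\section{An example}
\label{sec:example}

The knot $D$ of \cite[Example 1]{C1} is the grid link in $L(5,1)$ with columns $OX$ and $O'X'$, where
\[
O=(\tfrac14,\tfrac14),\quad X=(\tfrac14,\tfrac74),\quad O'=(\tfrac34,\tfrac34),\quad X'=(\tfrac34,-\tfrac34).
\]
Move $OX$ to the right. At time $\frac12$ the four markings lie on one vertical circle in the order $X',O,O',X$, so there is a crossing change. With $M$ oriented as in \cite{C1}, it goes from $L_+$ to $L_-$. At that moment $X=O'-(1,0)$ and $X'=O-(4,0)$ in $\Sigma$, and the smoothing is $K(1,4)$. At time $\frac32$, $X$ hits $O'$ and $O$ hits $X'$, so $L_-=U$. Therefore
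\[
J_{5,1}(D)=a^{10}J_{5,1}(U)+a^5zJ_{5,1}(K(1,4)).
\]
Under Cornwell's normalization $J_{5,1}(K(1,4))=a$ this is $a^6(1+z)$, the value he found.

\end{document}
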